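\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\atanh}{\operatorname{arctanh}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BER}{\mathsf{BER}}
\newcommand{\Fork}{\mathsf{Fork}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exchange of limits for belief propagation decoding\\ on the Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider belief propagation decoding of random $(d,r)$-regular LDPC codes of length $n$ on the binary-input Gaussian channel, for arbitrary $r>d\ge3$. Density evolution describes the first $c\log n$ iterations, and it has been conjectured to remain accurate when the number of iterations tends to infinity before $n$. We prove this for almost every noise level. With high probability, the bit error rate is within $n^{-c}$ of its predicted value at all iterations simultaneously. In particular, the two orders of limits give the same decoding threshold.

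Earlier results cover the erasure channel, or noise below the threshold \cite{KU11}. Above the threshold a positive fraction of the messages is wrong forever, and the decoder is neither monotone nor a contraction. We couple it to a stationary trajectory and show that every sparse disagreement shrinks, adapting an idea of Li and Sly from the study of Ising dynamics.
\end{abstract}

\tableofcontents

\section{Introduction}

Low-density parity-check (LDPC) codes \cite{Gal63} are decoded by belief propagation (BP) and designed by density evolution \cite{RU01,RU08}. Density evolution computes the error rate after a fixed number $t$ of iterations, as the block length $n$ tends to infinity. Letting $t\to\infty$ afterwards gives the BP threshold, the standard measure of quality of a code ensemble. The computation is valid while the decoder sees only a tree, that is, for $t\le c\log n$. Real decoders run for much longer. Does density evolution still describe them? In particular, could a decoder that keeps iterating succeed at noise levels above the threshold?

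This is the problem of the \emph{exchange of limits}. On the erasure channel the decoder is monotone, and the two orders of limits are known to give the same threshold \cite{RU08}. The survey \cite{Gur06} records the conjecture that this holds for other channels, and describes a proof as out of sight. Korada and Urbanke \cite{KU11}, building on the expansion arguments of \cite{BM01}, proved that the limits can be exchanged \emph{below} the threshold for several decoders with bounded messages, under conditions on the degrees or the channel. They point to strong empirical evidence that the exchange is valid at all noise levels, and they leave the regime above the threshold open. The results on block error in \cite{JR05,LTZC05,KRI14} also concern noise below the threshold.

Below the threshold almost all messages become correct, and it is enough to contain the few that do not. Above it, the messages approach a nontrivial function of the noise, and one must show that this state is dynamically stable. General convergence criteria for BP rely on uniqueness or worst-case contraction \cite{TJ02,MK07}, or on ferromagnetic interactions \cite{Koe19}. None of these is available for a code, and on particular graphs BP can cycle or behave chaotically \cite{MRC95}. For dense Gaussian models, convergence of approximate message passing has been proved using Gaussian comparison inequalities \cite{CFM23,Cel24}, which do not apply at bounded degree. For sparse models, the linearization of BP has been analysed at the uninformative fixed point \cite{BLM18,LMR21}, where its coefficients do not depend on the surrounding noise.

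In this paper we prove the exchange of limits on the Gaussian channel, for every regular ensemble of positive design rate with variable degree at least three, and for almost every noise level. To our knowledge this is the first such result above the threshold for a channel other than the erasure channel. The strategy comes from the work of Li and Sly \cite{LS26} on low-temperature Ising dynamics on random regular graphs. They couple the dynamics to a stationary copy, and prove that a typical stationary configuration repairs \emph{every} perturbation of small density $p$ on the time scale $\log(1/p)$. On this scale the surroundings of the perturbation are essentially disjoint trees. Since their estimate is uniform over perturbations, it can be iterated with no knowledge of how the perturbation arose. This is what a decoder requires, because it reuses the same noise at every iteration.

\subsection{Main results}

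Fix integers $r>d\ge3$ and put $D=(d-1)(r-1)$. Let $G$ be the random Tanner graph with $n$ variable nodes of degree $d$ and $nd/r$ check nodes of degree $r$, drawn from the configuration model, and let $E$ be its edge set. A codeword in $\{\pm1\}^n$ is sent through the Gaussian channel with noise variance $1/s$. By symmetry we may assume that it is the all-plus word \cite{RU01}. We work with half log-likelihood ratios, so that the channel values $h_v$ are independent $\mathcal N(s,s)$ variables.

Write $a\boxplus b=\atanh(\tanh a\tanh b)$. For $x\in\R^E$ and $e\in E$, let $\hat x(e)$ be the $\boxplus$-sum of $x(f)$ over the $r-1$ other edges $f$ at the check endpoint of $e$. If $v$ is the variable endpoint of $e$, set
\begin{equation}\label{eq:BP}
\Phi(x)(e)=h_v+\sum_{e'\ni v,\ e'\ne e}\hat x(e'),\qquad \Psi_v(x)=h_v+\sum_{e'\ni v}\hat x(e')\,.
\end{equation}
The BP decoder and its bit error rate are given by
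\[
X_0=0,\qquad X_{t+1}=\Phi(X_t),\qquad \BER_t=\tfrac1n\#\{v:\Psi_v(X_t)\le0\}\,.
\]
Density evolution is the same recursion on the infinite $(d,r)$-regular tree. Let $p_t=p_t(s)$ be the probability that a given bit is wrong there after $t$ iterations. It is nonincreasing in $t$ and in $s$. Put $p_\infty=\lim_tp_t$. The BP threshold is $s_*=\inf\{s:p_\infty(s)=0\}$, so noise above the threshold corresponds to $s<s_*$.

\begin{thm}\label{thm:main}
Fix $r>d\ge3$. For Lebesgue-almost every $s<s_*$, and for every $s>s_*$, there exists $c>0$ such that
\[
\Pb\Big(\sup_{t\ge0}\big|\BER_t-p_t\big|\le n^{-c}\Big)\longrightarrow1\qquad\text{as }n\to\infty\,.
\]
\end{thm}

The following consequence is immediate.

\begin{cor}\label{cor:exchange}
For every $s$ covered by Theorem~\ref{thm:main},
\[
\lim_{n\to\infty}\liminf_{t\to\infty}\E[\BER_t]=\lim_{n\to\infty}\limsup_{t\to\infty}\E[\BER_t]=\lim_{t\to\infty}\lim_{n\to\infty}\E[\BER_t]\,.
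\]
Hence, for either order of limits, $s_*$ is the smallest $s_0$ such that the limiting error rate vanishes for all $s>s_0$. For almost every $s<s_*$, with high probability the decoder has at least $(p_\infty-o(1))n$ wrong bits at every iteration, where $p_\infty>0$.
\end{cor}

\begin{remark}
The new content is the case $s<s_*$. The case $s>s_*$ is a short argument in the spirit of \cite{JR05,LTZC05}, included for completeness. We do not identify the exceptional null set. It comes from Lemma~\ref{lem:square}, which does not exclude marginal stability at individual values of $s$. The Gaussian form of the channel is essential to Lemma~\ref{lem:signed}, and we make no claim for other channels. We also do not prove that individual messages converge.
\end{remark}

\subsection{Heuristics and proof overview}

Suppose that the messages are close to the density evolution limit. A small change in one message reaches $D^L$ others after $L$ iterations, and along each path it is multiplied by a random derivative $W_L$. If the changes have unrelated signs, their squared norm is multiplied by $D^L\,\E W_L^2$. Decay of this quantity is the usual stability criterion of the cavity method \cite{MM09}. We show that it decays for almost every $s$.

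Three difficulties remain. First, the perturbation depends on the noise, so its signs need not be unrelated. We therefore also need decay of the signed quantity $D^L\,\E W_L$. This is stability in directions that break the Nishimori symmetry, which can fail for approximate message passing \cite{CKZ14}. Second, the local estimates must be turned into a bound on an operator norm. Third, a perturbation of small norm can focus on a sparse set of edges, where the linearization is invalid and the decoder may be expanding. The last difficulty is the counterpart of the bad regions in \cite{LS26}.

Section~\ref{sec:prelim} defines \emph{stable} values of $s$ and proves that almost every $s<s_*$ is stable. Section~\ref{sec:graph} defines \emph{typical} graphs and a radius $R=\lfloor\kappa\log n\rfloor$, where $\kappa=\kappa(d,r)>0$, and proves that $G$ is typical with high probability. We measure disagreement by the metric
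\[
\dist(x,x')=\Big(\sum_{e\in E}\min\{1,|x(e)-x'(e)|\}^2\Big)^{1/2}\,.
\]

\begin{defn}
For $s<s_*$, let $\nu$ be the limiting law of a message under density evolution. The \emph{stationary trajectory} $(Y_t)_{t\ge-R}$ starts from i.i.d.\ values $Y_{-R}(e)\sim\nu$, independent of $h$, and evolves by $Y_{t+1}=\Phi(Y_t)$. It uses the same channel values as the decoder.
\end{defn}

The next lemma collects what can be deduced from the local tree structure. It is proved in Section~\ref{sec:initial}.

\begin{lemma}\label{lem:initial}
Let $G$ be typical.
\begin{enumerate}
\item[(1)] For any $s>0$ and $n^{-1/5}\le\epsilon\le1$, with high probability, for all $t\le2R$,
\[
|\BER_t-p_t|\le n^{-1/5},\qquad \#\{v:|\Psi_v(X_t)|\le\epsilon\}\le C\epsilon n\,.
\]
\item[(2)] If $s$ is stable, there is $\delta\in(0,\frac16]$ such that $p_R-p_\infty\le n^{-\delta}$ and, for any given $0\le k\le R$, with high probability both $\dist(X_R,Y_0)$ and $\dist(Y_0,Y_k)$ are at most $n^{1/2-\delta}$.
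\item[(3)] If $s>s_*$, then $p_R\le1/n$ and with high probability $\BER_t=0$ for all $t\ge R$.
\end{enumerate}
\end{lemma}

Given a stable $s$ and this $\delta$, let $\eta>0$ be sufficiently small in terms of $d,r,\delta$, and put
\begin{equation}\label{eq:k}
\ell=\lfloor\eta\log n\rfloor,\qquad k=8\ell\,.
\end{equation}
The following notion is modelled on the admissible configurations of \cite{LS26}.

\begin{defn}
The pair $(h,Y)$ is \emph{admissible} if every $x\in\R^E$ with $\dist(x,Y_0)\le4n^{1/2-\delta}$ satisfies
\[
\dist\big(\Phi^k(x),Y_k\big)\le\tfrac12\dist(x,Y_0)+n^{1/3}\,.
\]
\end{defn}

\begin{lemma}\label{lem:admissible}
If $G$ is typical and $s$ is stable, then $(h,Y)$ is admissible with high probability.
\end{lemma}

Section~\ref{sec:bootstrap} proves Lemma~\ref{lem:admissible}. The theorem follows by applying it repeatedly with the same $Y_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
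Fix a typical $G$. For $s>s_*$, use Lemma~\ref{lem:initial}(1) and (3). Now let $s$ be stable, and work on the events of Lemma~\ref{lem:admissible} and Lemma~\ref{lem:initial}(1),(2), with $\epsilon=n^{-\delta/4}$. The numbers $\Lambda_i=\dist(X_{R+ik},Y_0)$ satisfy $\Lambda_0\le n^{1/2-\delta}$. If $\Lambda_i\le4n^{1/2-\delta}$, then
\[
\Lambda_{i+1}\le\tfrac12\Lambda_i+n^{1/3}+\dist(Y_k,Y_0)\le4n^{1/2-\delta}\,.
\]
Thus $\dist(X_{R+ik},X_R)\le5n^{1/2-\delta}$ for all $i\ge0$.

Both $+$ and $\boxplus$ are $1$-Lipschitz in each argument, so $\Phi$ is $D$-Lipschitz for $\dist$. For $t=R+ik+j$ with $0\le j<k$, and $\eta$ small, it follows that
\[
\sum_v\min\big\{1,|\Psi_v(X_t)-\Psi_v(X_{R+j})|\big\}^2\le CD^{2k}n^{1-2\delta}\le n^{1-\delta}\,.
\]
The decisions at times $t$ and $R+j$ therefore differ on at most $C\epsilon n+\epsilon^{-2}n^{1-\delta}=O(n^{1-\delta/4})$ bits. Finally, $|\BER_{R+j}-p_{R+j}|\le n^{-1/5}$ and $|p_{R+j}-p_t|\le n^{-\delta}$. Times $t<R$ are covered by Lemma~\ref{lem:initial}(1).
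\end{proof}

\subsection{Notation}

The \emph{children} of an edge $e$ are the $D$ edges, counted with multiplicity, whose messages enter $\Phi(x)(e)$. Iterating gives the \emph{computation tree} of $e$. A \emph{site} is a pair $(e,t)$, and its children are the sites $(f,t-1)$ with $f$ a child of $e$. The \emph{excess} of a graph is its number of edges minus its number of nodes. We write $\osc F=\sup F-\inf F$. The symbol $\|\cdot\|$ denotes the Euclidean norm or the associated operator norm. Constants $c,C$ may change from line to line and do not depend on $n$, which is always assumed large. Once $G$ is fixed, probabilities refer to $h$ and $Y_{-R}$, and all estimates are uniform over typical $G$.

\section{Preliminary results}\label{sec:prelim}

This section concerns the infinite tree. Its goal is Proposition~\ref{prop:stable}.

\subsection{Transfer maps}

A \emph{transfer map} is a finite composition of maps $u\mapsto u+z$ and $u\mapsto y\boxplus u$, with at least one of the second kind. We call the numbers $y,z$ its \emph{side fields}, and we put $\omega(F)=\sup|F'|$. Since $y\boxplus u=\frac12\log\cosh(u+y)-\frac12\log\cosh(u-y)$, every derivative of $\boxplus$ of positive order is bounded.

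\begin{lemma}\label{lem:transfer}
A transfer map can be written as $F(u)=b+J\boxplus(u+a)$, in such a way that the composition in the opposite order is $u\mapsto a+J\boxplus(u+b)$. Moreover,
\begin{equation}\label{eq:derivative}
F'(u)=\tanh J\cdot\frac{\cosh^2J}{\cosh(u+a+J)\cosh(u+a-J)}=\frac J2\int_{-1}^1\sech^2(u+a+xJ)\dd x\,.
\end{equation}
In particular $\int F'=2J$, $\osc F=2|J|$, $\omega(F)=\tanh|J|$ and $|F'(u)|\ge\omega(F)e^{-2|u+a|}$. If the first map applied is $u\mapsto y\boxplus u$, then $|a|\le|y|$.
\end{lemma}
\begin{proof}
The map $F$ is the cavity recursion along an Ising chain with couplings $y$ and fields $z$. Summing over the interior spins leaves a weight proportional to $\exp(a\sigma+b\sigma'+J\sigma\sigma')$ on the two end spins. This gives both representations, and \eqref{eq:derivative} follows by differentiation. The denominator in \eqref{eq:derivative} equals $\cosh^2J+\sinh^2(u+a)$, which gives the bounds on $F'$. Finally, $a$ is the value of the reversed map at $-b$, and $|y\boxplus u|\le|y|$.
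\end{proof}

We write $J(F)$ for the parameter $J$. Note that $\omega$ is submultiplicative, that $|J(F\circ\widetilde F)|\le\min\{|J(F)|,\,\omega(F)|J(\widetilde F)|\}$, and that $\min\{1,\osc F\}\le3\omega(F)$.

\subsection{The density evolution limit}

Let $x_t=x_t(e)$ be the message on an edge of the tree after $t$ iterations. We use the following standard facts \cite[Chapter~4]{RU08}. When a uniformly random codeword $\sigma$ is sent, $\tanh x_t$ is the posterior mean of the root bit given the channel values at depth less than $t$. Multiplying by the root bit recovers the all-plus case. Hence $x_t$ converges almost surely to a limit $x_\infty\in(-\infty,\infty]$, and the limits satisfy \eqref{eq:BP}. All message laws are \emph{symmetric}, meaning that $e^{-u}\,\Pb(x\in\mathrm du)$ is an even measure on $\R$. This property is preserved by $+$ and $\boxplus$ of independent variables, and it implies $\E e^{-x}=\E\sech x\le1$.

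\begin{lemma}\label{lem:tails}
If $s<s_*$, then $\E e^{K|x_\infty|}<\infty$ for every $K$.
\end{lemma}
\begin{proof}
The number $\alpha=\Pb(x_\infty=\infty)$ is less than one, and it is a fixed point of $f(\alpha)=1-(1-\alpha^{r-1})^{d-1}$. Suppose that $\alpha>0$. Since $f$ is the reliability polynomial of a series-parallel network with more than one edge, the inequality $\alpha(1-\alpha)f'(\alpha)>f(\alpha)(1-f(\alpha))$ of \cite{MS56} gives $f'(\alpha)>1$.

Condition on $x_\infty(e)<\infty$. Each of the $d-1$ checks feeding $e$ then has a finite input. If a check has exactly one, it passes that input on unchanged, and we declare the input an offspring of $e$. This defines a Galton--Watson process with mean
\[
(d-1)\frac{(r-1)\alpha^{r-2}(1-\alpha)}{1-\alpha^{r-1}}=f'(\alpha)>1\,.
\]
Condition further on which messages are finite in the first $j$ generations, and suppose that the process survives them. Then $x_\infty(e)$ is a sum of independent symmetric variables, at least $j$ of which are channel values. Its conditional probability of being at most $z$ is therefore at most $e^{z-js/2}$. Letting $j\to\infty$ bounds $\Pb(x_\infty\le z\mid x_\infty<\infty)$ by the extinction probability for every $z$, which is impossible. Thus $\alpha=0$.

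Now $q(z)=\Pb(|x_\infty|>z)$ tends to zero. Put $a=d-\frac12$ and $b=d-\frac14$. The output of a check is no larger in absolute value than any input, so
\[
q(az)\le\Pb(|h_v|>z/2)+(d-1)q(z)^{r-1}\,.
\]
Since $b<\min\{r-1,a^2\}$, induction gives $q(a^iz_0)\le\exp(-Cb^i)$, provided that first $C$ and then $z_0$ are chosen large. As $b>a$, the lemma follows.
\end{proof}

Call a law \emph{bell-shaped} if it has density $e^u\varrho(u)$, where $\varrho$ is even and nonincreasing on $(0,\infty)$. The law $\mathcal N(s,s)$ is bell-shaped.

\begin{lemma}\label{lem:bell}
If $U$ and $U'$ are independent and bell-shaped, then $U+U'$ and $U\boxplus U'$ are bell-shaped.
\end{lemma}
\begin{proof}
By the layer-cake formula we may assume that both profiles $\varrho$ are indicators of symmetric intervals. The profile of the sum is their convolution, which has the required shape.

For $\boxplus$, use the additive coordinate $w=-\log\tanh|u|$. In this coordinate a symmetric law with profile $\varrho$ has density proportional to $e^{w/2}(\sinh w)^{-3/2}\varrho$. If the two profiles are $\mathbf 1_{w>\alpha}$ and $\mathbf 1_{w>\alpha'}$, then the profile of $U\boxplus U'$ vanishes for $w\le\alpha+\alpha'$. For larger $w$ it is proportional to
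\[
\int_\alpha^{w-\alpha'}\big(\coth z+\coth(w-z)\big)^{3/2}\dd z=I(\alpha,w)+I(\alpha',w)\,,
\]
where $I(\alpha,w)$ is the signed integral of the same integrand from $\alpha$ to $w/2$. It suffices to prove $\partial_wI\ge0$. Put $c=\coth w$ and $\sigma=1/\sinh w\le c$. The substitution $\xi=\coth(w-z)-c$ gives
\[
\partial_wI(\alpha,w)\ge\tfrac12(2c+2\sigma)^{3/2}-\tfrac32\int_0^\sigma\Big(\xi+2c+\frac{\sigma^2}\xi\Big)^{1/2}\dd\xi\,.
\]
Since $(\sigma+\xi)^2/\xi\ge4\sigma$, we have $\xi+2c+\sigma^2/\xi\le\frac{(\sigma+\xi)^2}{\xi}\cdot\frac{c+\sigma}{2\sigma}$. The subtracted term is thus at most $2\sigma\sqrt{2c+2\sigma}$, whereas the first term is $(c+\sigma)\sqrt{2c+2\sigma}$.
\end{proof}

\subsection{Stability of the fixed point}

Let $s<s_*$. Let $y$ be the $\boxplus$-sum of $r-2$ independent copies of $x_\infty$. Let $z$ be the sum of a channel value and $d-2$ independent limiting check messages. These are the side fields seen along a path of the tree. Both have all exponential moments by Lemma~\ref{lem:tails}. The law of $z$ is bell-shaped. Indeed, Lemma~\ref{lem:bell} gives this after finitely many iterations, and the densities converge pointwise because of the Gaussian summand. For independent copies $y_i,z_i$, define
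\[
g_i(u)=z_i+y_i\boxplus u,\qquad F_L=g_L\circ\dots\circ g_1\,.
\]

\begin{defn}\label{def:stable}
A value $s<s_*$ is \emph{stable} if there exist $\lambda<1$ and $C$ such that for all $L,t\ge1$,
\begin{align}
&\E\,\omega(F_L)^2\le\E\,J(F_L)^2\le C(\lambda/D)^L\,,\label{eq:S1}\\
&\sup_{u,u'\in\R}\Big|\E\big[F_L'(u)\sech^2(F_L(u)+u')\big]\Big|\le C(\lambda/D)^L\,,\label{eq:S2}\\
&\E\min\{1,|x_t-x_\infty|\}\le C\lambda^t\,.\label{eq:S3}
\end{align}
\end{defn}

\begin{proposition}\label{prop:stable}
Almost every $s<s_*$ is stable.
\end{proposition}

The proposition follows from the next three lemmas, in which $\lambda$ may be increased. The first uses the familiar device of bounding squared covariances by integrating over the channel parameter \cite{Mac07,Mon08}.

\begin{lemma}\label{lem:square}
The bound \eqref{eq:S1} holds for almost every $s<s_*$.
\end{lemma}
\begin{proof}
Send a uniform codeword, and realize $h_v$ as $s\sigma_v$ plus a Brownian motion at time $s$. The posterior mean $\tanh x_t$ is then a martingale in $s$, with quadratic variation rate $\sum_v(\partial\tanh x_t/\partial h_v)^2$. Hence
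\[
\int_0^{s_*}\sum_v\E\Big(\frac{\partial\tanh x_t}{\partial h_v}\Big)^2\dd s\le1\,,
\]
and the expectations are the same for the all-plus word. Put $\chi_L=(\tanh\circ F_L)'$. For each of the $D^L$ variables at depth $L$, the derivative converges in law as $t\to\infty$ to $\chi_L(U)$, where $U\sim\nu$ is independent of $F_L$. By Fatou's lemma, $\sum_LD^L\,\E\chi_L(U)^2<\infty$ for almost every $s<s_*$. Fix such an $s$.

By Lemma~\ref{lem:transfer}, $\chi_L(u)$ is a multiple of $(\cosh u+\beta\sinh u)^{-2}$ for some $|\beta|<1$. So $|\chi_L(u)|$ is within a factor $e^{2|u|}$ of $|\chi_L(0)|$, and $D^L\,\E\chi_L(0)^2\to0$. Next, $|g_{L+2}'(u)|\le\cosh^2(y_{L+2})\sech^2u$ and $|g_1(u)|\le|y_1|+|z_1|$. Therefore
\[
\omega(F_{L+2})\le\cosh^2(y_{L+2})\,e^{2|y_1|+2|z_1|}\,|\widetilde\chi_L(0)|\,,
\]
where $\widetilde\chi_L$ is built from $g_2,\dots,g_{L+1}$. By independence, $D^L\,\E\omega(F_L)^2\to0$. This sequence is submultiplicative, so it decays exponentially. Finally, $|J(F_L)|\le|y_1|\,\omega(g_L\circ\dots\circ g_2)$.
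\end{proof}

\begin{lemma}\label{lem:signed}
If $s<s_*$ satisfies \eqref{eq:S1}, then it satisfies \eqref{eq:S2}.
\end{lemma}
\begin{proof}
We work with functions of $x=\tanh u\in(-1,1)$. Let $\theta=|\tanh y|$. Given $\theta$, symmetry says that $\tanh y=\pm\theta$ with probabilities $(1\pm\theta)/2$. Let $e^u\varrho(u)$ be the density of $z$. Define
\[
\mathsf V_jf(\tanh u)=\cosh^ju\int\frac{f(\tanh(u+w))}{\cosh^j(u+w)}\,\varrho(w)\dd w,\qquad \mathsf C_jf(x)=\E\big[\theta^jf(\theta x)\big]\,,
\]
and put $\mathsf T=\mathsf C_1\mathsf V_1$ and $\mathsf U=\mathsf C_2\mathsf V_3$. These operators preserve parity and positivity. By Lemma~\ref{lem:tails} they are bounded in the supremum norm, and $(1-\theta^2)^{-1}$ has all moments. With $\hat g=\tanh\circ g_1\circ\atanh$, set
\[
\mathsf P_jf(x)=\E\big[\hat g'(x)^jf(\hat g(x))\big],\qquad j=1,2\,.
\]
The operator $\mathsf P_j$ acts on $f$ in two stages. The first averages over $z$. Since $1+x=e^u\sech u$, it replaces $(1+x)f$ by $\mathsf V_{2j-1}((1+x)f)$. The second averages over $y$. In terms of even and odd parts, it sends $f$ to $\mathsf C_2f^{\rm e}+\mathsf C_{2j-1}f^{\rm o}$.

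\medskip\noindent{\bf Step 1: the operator $\mathsf U$.}
Note that $x\,\mathsf C_{j+1}f=\mathsf C_j(xf)$. By the description above, $\mathsf P_2$ acts as $\mathsf U$ on the even part of $(1+x)f$. Thus $\mathsf U^L1$ is the even part of $(1+x)\mathsf P_2^L1$. Since $\mathsf U$ is positive,
\begin{equation}\label{eq:U}
\|\mathsf U^L\|_{\infty\to\infty}=\|\mathsf U^L1\|_\infty\le\|\mathsf P_2^L1\|_\infty\le\E[\cosh^4y]\,\E\,\omega(F_{L-1})^2\le C(\lambda/D)^L\,.
\end{equation}

\noindent{\bf Step 2: the operator $\mathsf T$.}
For odd functions, write $f\preceq\tilde f$ if $f\le\tilde f$ on $[0,1)$. Bell shape gives $\varrho(u-w)\ge\varrho(u+w)$ for $u,w\ge0$. Hence $\mathsf V_1$ preserves $\preceq$, and so does $\mathsf T$. For even $\phi$ define
\begin{gather*}
\mathsf K\phi=-\phi'-\frac{x\phi}{1-x^2}=-\cosh u\cdot\partial_u(\phi\cosh u)\,,\\
\overline{\mathsf C}\phi(x)=\E[\phi(\theta x)-\phi(\theta)],\qquad \mathsf W=\overline{\mathsf C}\,\mathsf V_{-1}\,.
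\end{gather*}
Convolution commutes with $\partial_u$, and $(\partial_u^2-1)(\phi\cosh u)=\phi''\sech^3u$. Consequently,
\begin{equation}\label{eq:intertwine}
\mathsf K\mathsf V_{-1}=\mathsf V_1\mathsf K,\qquad(\mathsf W\phi)''=\mathsf U\phi''\,.
\end{equation}
Let $\mathcal C$ be the cone of positive mixtures of the functions $\phi_m(x)=(1-x^2)/(1-m^2x^2)$, $0\le m<1$. For $m=\tanh w$ we have
\begin{gather*}
\phi_m(\tanh u)\cosh u=\tfrac12\cosh w\,\big(\sech(u+w)+\sech(u-w)\big)\,,\\
\phi_m(\theta x)-\phi_m(\theta)=\frac{\theta^2(1-m^2)}{1-m^2\theta^2}\,\phi_{m\theta}(x)\,.
\end{gather*}
The first identity shows that $\mathsf V_{-1}$ preserves $\mathcal C$, and the second that $\overline{\mathsf C}$ does. The second also gives
\[
\mathsf K\overline{\mathsf C}\phi_m-\mathsf C_1\mathsf K\phi_m=\E\Big[\frac{\theta^2x}{1-m^2\theta^2x^2}\Big(1-\frac{1-m^2}{1-m^2\theta^2}\Big)\Big]\succeq0\,.
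\]
With \eqref{eq:intertwine}, this yields $\mathsf T\mathsf K\phi\preceq\mathsf K\mathsf W\phi$ for $\phi\in\mathcal C$. Since $\mathsf K\phi_0=x$, induction gives $0\preceq\mathsf T^Lx\preceq\mathsf K\mathsf W^L\phi_0$. The function $\phi=\mathsf W^L\phi_0$ is even, vanishes at $\pm1$, and has $\phi''=-2\mathsf U^L1$. Hence $|\phi'|\le\|\phi''\|_\infty$ and $|\phi|\le\frac12(1-x^2)\|\phi''\|_\infty$, so that
\begin{equation}\label{eq:T}
\|\mathsf T^Lx\|_\infty\le3\|\mathsf U^L1\|_\infty\le C(\lambda/D)^L\,.
\end{equation}

\noindent{\bf Step 3: the operator $\mathsf P_1$.}
Let $f^*$ be the odd part of $(1+x)f$, so that $f=(1-x)f^{\rm e}+f^*$. The even part of $(1+x)f$ is $(1-x^2)f^{\rm e}+xf^*$, and $\mathsf V_1((1-x^2)f^{\rm e})=(1-x^2)\mathsf V_3f^{\rm e}$. Therefore $\mathsf P_1$ is triangular:
\begin{equation}\label{eq:triangular}
(\mathsf P_1f)^*=\mathsf Tf^*,\qquad(\mathsf P_1f)^{\rm e}=\mathsf Uf^{\rm e}+\mathsf C_2\Big[\frac{\mathsf V_1(xf^*)-x\mathsf V_1f^*}{1-x^2}\Big]\,.
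\end{equation}
The last term has supremum norm at most $C\|f^*\|_\infty$.

The expectation in \eqref{eq:S2} equals $(1-x^2)\mathsf P_1^Lf_0(x)$, where $f_0(\tanh u)=\sech^2(u+u')\cosh^2u$. The first stage of $\mathsf P_1$ sends $f_0$ to $\E[\sech^2(u+z+u')]/(1-x^2)$. Since $\E(1-\theta^2)^{-2}<\infty$, the function $f_1=\mathsf P_1f_0$ is bounded and Lipschitz, uniformly in $u'$. Thus $-Cx\preceq f_1^*\preceq Cx$. Now \eqref{eq:U}, \eqref{eq:T} and \eqref{eq:triangular} give $\|\mathsf P_1^{L-1}f_1\|_\infty\le CL(\lambda/D)^L$.
\end{proof}

\begin{lemma}
If $s<s_*$ satisfies \eqref{eq:S1}, then it satisfies \eqref{eq:S3}.
\end{lemma}
\begin{proof}
Let $\delta_t=\E(\tanh x_\infty-\tanh x_t)^2$, which tends to zero. Fix $L$, and list the edges $f_1,\dots,f_{D^L}$ at depth $L$. Replace their messages $x_t(f_i)$ by $x_\infty(f_i)$ one at a time. Each replacement reveals more channel values, so for a uniform codeword the posterior means of the root form a martingale. Thus $\delta_{t+L}$ is the sum of the mean squared increments.

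In the all-plus case, the $i$-th increment is $\tanh F(x_\infty(f_i))-\tanh F(x_t(f_i))$, where $F$ is a transfer map independent of both arguments. Let $\tilde y$ be its first side field, and let $\widetilde F$ be the composition of its last $L-1$ steps. The increment is at most
\[
\cosh^2(\tilde y)\,\omega(\widetilde F)\,\big|\tanh x_\infty(f_i)-\tanh x_t(f_i)\big|
\]
in absolute value, and the three factors are independent. Jensen's inequality gives $\E\cosh^4\tilde y\le\E\cosh^4x_\infty$. Also $\omega(\widetilde F)$ converges in law to $\omega(F_{L-1})$ as $t\to\infty$. Hence $\delta_{t+L}\le(C\lambda^L+o(1))\delta_t$ as $t\to\infty$. Taking $L$ large shows that $\delta_t$ decays exponentially. We conclude by Cauchy--Schwarz, Lemma~\ref{lem:tails}, and the inequality $\min\{1,|u-u'|\}\le Ce^{2|u|}|\tanh u-\tanh u'|$.
\end{proof}

\section{Structural results for random Tanner graphs}\label{sec:graph}

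Let $C_0\ge\log r$ be a large constant depending only on $d,r$. Put $\kappa=1/(50C_0)$ and $R=\lfloor\kappa\log n\rfloor$, so that $r^{10R}\le n^{1/5}$. An edge is \emph{good} if the ball of radius $5R$ around its variable endpoint contains no cycle. The computation tree of a good edge, to depth $2R$, is a subtree of $G$.

\begin{defn}\label{def:typical}
The graph $G$ is \emph{typical} if the following hold.
\begin{enumerate}
\item[(1)] Every subgraph with $N\le n/r$ nodes has excess at most $C_0N/\log(n/N)$.
\item[(2)] At most $n^{1/2}$ edges are not good.
\end{enumerate}
\end{defn}

\begin{proposition}
The random graph $G$ is typical with high probability.
\end{proposition}
\begin{proof}
Let $j=\lfloor C_0N/\log(n/N)\rfloor+1$. We may assume that $N+j\le rN$. The expected number of $N$-sets that span at least $N+j$ edges is at most
\[
\binom{2n}N2^{rN}\Big(\frac{rN}n\Big)^{N+j}\le C_1^N\Big(\frac Nn\Big)^j\le\big(C_1e^{-C_0/2}\big)^N\Big(\frac Nn\Big)^{1/2},
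\]
where $C_1$ depends only on $r$. For large $C_0$ the sum over $N$ is $O(n^{-1/2})$, which proves (1). Exploring a ball of radius $5R$ exposes $O(r^{5R})$ half-edges, so the ball contains a cycle with probability $O(n^{-4/5})$. Markov's inequality gives (2).
\end{proof}

We next bound the number of places where disagreements from different directions can meet. Let $\delta,\eta,k$ be as in \eqref{eq:k}. For $A\subseteq E$ and an integer $m\ge1$, let $\Fork_m(A)$ be the set of good edges with two distinct children whose depth-$k$ computation trees each contain at least $m$ edges of $A$. The case $m=1$ of the following lemma plays the role of the path closure in \cite{LS26}.

\begin{lemma}\label{lem:fork}
If $G$ is typical and $|A|\le n^{1-\delta}$, then $|\Fork_m(A)|\le Ck|A|/m$.
\end{lemma}
\begin{proof}
Mark the variable endpoints of the edges of $A$. For $e\in\Fork_m(A)$, the routes to the two children separate at a node $w$, which is the variable endpoint of $e$ or one of its neighbors. It suffices to count these nodes. Each such $w$ has two neighbors, through each of which we can choose $m$ paths of length at most $3k$ from $w$ to distinct marked nodes. Let $H$ be the union of all the chosen paths.

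For small $\eta$, the graph $H$ has at most $n^{1-\delta/2}$ nodes. By Definition~\ref{def:typical}(1), each node set $U$ then spans at most $(1+\frac1{48k})|U|$ edges of $H$. Since $H$ lies close to good edges, its cycles have length at least $R\ge48k$. Whether or not $U$ spans a cycle, it follows that
\[
\Big(1-\frac1{24k}\Big)|E(H[U])|\le|U|-1\qquad\text{for all nonempty }U\,.
\]
Edmonds' theorem \cite{Edm71} states that a nonnegative edge weighting is a convex combination of forests exactly when each nonempty $U$ spans weight at most $|U|-1$. So there is a random forest in $H$ that omits each edge with probability $1/(24k)$. A chosen path is broken with probability at most $1/8$. Say that $w$ survives if at least $m/2$ of its paths remain in each of its two directions. By Markov's inequality, this has probability at least $1/2$.

Now fix the forest and root its components. Repeatedly select a deepest node whose remaining subtree has at least $m/2$ marked nodes, and delete that subtree. At most $2|A|/m$ nodes are selected, and they meet every connected set with at least $m/2$ marked nodes. At least one of the two directions of a surviving $w$ leads away from the root. Hence $w$ is among the first $3k$ ancestors of a selected node. At most $6k|A|/m$ nodes survive, and the lemma follows by taking expectations.
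\end{proof}

\section{Initial analysis of the decoder}\label{sec:initial}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
(1) For $t\le2R$, the field $\Psi_v(X_t)$ depends only on the channel values within distance $5R$ of $v$. Apart from at most $n^{1/2}$ variables $v$, it has the same law as on the tree, and this law has bounded density. Each of the two counts has variance $O(nr^{10R})=O(n^{6/5})$. By Chebyshev's inequality and a union bound over $t$, with high probability all of them are within $n^{3/4}$ of their means.

(2) The bound \eqref{eq:S3} and the bounded density give $p_t-p_\infty\le Ce^{-ct}$. Let $e$ be good and $j\in\{0,k\}$. The values of $Y_{j-R}$ at depth $R$ below $e$ are i.i.d.\ with law $\nu$, and they are independent of the channel values at smaller depth. So $(X_R(e),Y_j(e))$ has the law of $(x_R,x_\infty)$. Therefore $\E\dist(X_R,Y_j)^2\le Cn\lambda^R+n^{1/2}$, and we apply Markov's inequality.

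(3) For $s>s_*$ we have $x_\infty=\infty$ almost surely, since otherwise $p_\infty>0$. Thus $B_t=\E\sech x_t\to0$. Since $\sech(a\boxplus b)\le\sech a+\sech b$, we have $B_{t+1}\le((r-1)B_t)^{d-1}$. Hence, for large $t$, both $p_t$ and $\Pb(x_t\le c2^t)$ are at most $\exp(-c2^t)$.

Let $t_1=\lceil2\log_2\log n\rceil$ and $t_2=\lceil C_2\log\log n\rceil$, with $C_2$ large. Call $(e,t)$ \emph{plain} if the depth-$t$ computation tree of $e$ is a subtree of $G$. With high probability $\max_v|h_v|\le\log n$, and $X_t(e)\ge c2^t$ at every plain site with $t_1\le t\le t_2+2$. By Definition~\ref{def:typical}(1), a ball of radius $O(\log\log n)$ contains at most one cycle. So the non-plain sites below any $(e,t_2+2)$ lie on at most two paths from that site.

The negative part of the output of a check is at most the sum of the negative parts of its inputs. Hence the total negative part of the non-plain messages at one level is at most $2d^{t_1}\log n$ at time $t_1$, and it grows by at most $2\log n$ per level. For large $C_2$ it remains $o(2^{t_2})$. A site at time $t_2+1$ or $t_2+2$ with at most one non-plain child is fed by a check with only plain inputs, so its message exceeds $2\log n$. This applies either to $(e,t_2+2)$ or to all of its children. Finally, since $d\ge3$, inputs exceeding $2\log n$ produce a message exceeding $2\log n$ and a correct decision. Thus $\BER_t=0$ for all $t\ge t_2+2$.
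\end{proof}

\section{Bootstrap analysis for the disagreements}\label{sec:bootstrap}

Throughout this section $G$ is typical and $s$ is stable. We prove Lemma~\ref{lem:admissible}.

\subsection{Evolution of the disagreement}

We need two facts about the stationary trajectory. For $x\in\R^E$, let $\mathbf M(x)$ be the Jacobian of $\Phi$ at $x$, with the rows and columns of non-good edges set to zero. Then $\|\mathbf M(x)\|\le D$ and $\|\mathbf M(x)-\mathbf M(x')\|\le C\|x-x'\|_\infty$. Put $M_t=\mathbf M(Y_t)$ and $M_{[a,b]}=M_{b-1}\cdots M_a$.

\begin{lemma}\label{lem:linear}
For every $\epsilon>0$ there is $c(\epsilon)>0$ such that, with high probability, $\|M_{[a,b]}\|\le n^{-c(\epsilon)}$ for all $0\le a<b\le k$ with $b-a\ge\epsilon\log n$.
\end{lemma}

This is proved in Section~\ref{subsec:linear}. Given a constant $K$, we call the step from a site $(e,t+1)$ to its child $(f,t)$ \emph{damping} if some other child $f'$ of $e$, with the same check endpoint as $f$, has $|Y_t(f')|\le K$.

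\begin{lemma}\label{lem:damping}
There is a constant $K$ such that the following hold with high probability.
\begin{enumerate}
\item[(1)] $|Y_t(e)|=o(\log n)$ uniformly over good $e$ and $0\le t\le k$.
\item[(2)] Every descending path of $\ell$ steps from a site $(e,t)$, with $e$ good and $\ell\le t\le k$, has at least $\ell/2$ damping steps.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:tails} and a union bound. The side inputs along a path are independent with law $\nu$. So (2) fails with probability at most $dnk(2D)^\ell\,\Pb(|x_\infty|>K)^{\ell/2}$, which tends to zero for large $K$.
\end{proof}

We now fix the remaining parameters. Let $Q=8(K+1)$ and $\vartheta=\tanh(2Q)$. Choose a constant $\beta>0$ with $\vartheta^{\ell/2}\le n^{-2\beta}$, and set
\[
\epsilon=\min\Big\{\eta,\frac\beta{\log D}\Big\},\quad\gamma=\min\Big\{\frac\beta4,\frac\delta4,c(\epsilon/4)\Big\},\quad\tau=n^{-\gamma},\quad\xi=n^{-\beta}(\log n)^2\,.
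\]
Apply Lemma~\ref{lem:linear} with $\epsilon/4$, and also along a sequence $\epsilon_n\to0$ that decreases slowly enough. Since products of fewer than $\epsilon_n\log n$ factors have norm $n^{o(1)}$, with high probability $\|M_{[a,b]}\|\le n^{o(1)}$ for all $0\le a\le b\le k$. We work on these events and on that of Lemma~\ref{lem:damping}. The rest of the argument for Lemma~\ref{lem:admissible} is deterministic.

Suppose that $\|M'_t-M_t\|\le C\tau$ for all $t$. Expanding the product in the differences gives $\|M'_{[a,b]}-M_{[a,b]}\|\le n^{o(1)}\tau$. A product of length at least $\epsilon\log n$ can be split into three products of length at least $\frac\epsilon4\log n$, each of norm at most $n^{o(1)}\tau$. Hence
\begin{equation}\label{eq:robust}
\|M'_{[a,b]}\|\le n^{o(1)}\ \text{ always},\qquad\|M'_{[a,b]}\|\le\tau^2\ \text{ if }b-a\ge\epsilon\log n\,.
\end{equation}

Fix $x\in\R^E$ with $N:=\dist(x,Y_0)^2\le16n^{1-2\delta}$, and put $Z_t=\Phi^t(x)$. We first build an approximate orbit to which \eqref{eq:robust} applies. Let $u_0(e)=x(e)-Y_0(e)$ if $e$ is good and this difference is at most $\tau$ in absolute value, and let $u_0(e)=0$ otherwise. Write $\bar u$ for the vector obtained from $u$ by erasing the entries that exceed $\tau$ in absolute value. Define
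\[
u_{t+1}=\Big(\int_0^1\mathbf M(Y_t+\alpha\bar u_t)\dd\alpha\Big)u_t,\qquad\widetilde Y_t=Y_t+u_t\,.
\]

\begin{defn}
A site $(e,t)$ with $0\le t\le k$ is a \emph{defect} if one of the following holds:
\begin{itemize}
\item $e$ or one of its children is not good;
\item $t=0$ and $x(e)\ne\widetilde Y_0(e)$;
\item $t\ge1$ and $|u_{t-1}(f)|>\tau$ for some child $f$ of $e$.
\end{itemize}
Let $A$ be the set of edges that carry a defect at some time, and $A'$ the set of edges that carry one at some time $t\ge k/2$.
\end{defn}

If $t\ge1$ and $(e,t)$ is not a defect, then $\widetilde Y_t(e)=\Phi(\widetilde Y_{t-1})(e)$ by the fundamental theorem of calculus. Since $\|u_0\|^2\le N$, the bounds \eqref{eq:robust} give
\begin{equation}\label{eq:defects}
\|u_k\|\le\tau^2\sqrt N,\qquad|A|\le n^{o(1)}\tau^{-2}N+Cn^{1/2},\qquad|A'|\le n^{o(1)}\tau^2N+Cn^{1/2}\,.
\end{equation}
Let $m=\lceil n^\beta\rceil$, and put
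\[
B=A'\cup\Fork_m(A),\qquad A^+=A\cup\Fork_1(A),\qquad B^+=B\cup\Fork_1(B)\,.
\]
We have $|A|\le\frac12n^{1-\delta}$, so Lemma~\ref{lem:fork} applies to $A$ and then to $B$. It gives
\begin{equation}\label{eq:closures}
|A^+|\le n^{o(1)}|A|,\qquad|B^+|\le n^{o(1)}\big(|A'|+n^{-\beta}|A|\big)\,.
\end{equation}

The defects are the only sources of disagreement between $Z$ and $\widetilde Y$. We measure it by
\[
\Delta(e,t)=\min\big\{Q,|Z_t(e)-\widetilde Y_t(e)|\big\}\,.
\]
The next three lemmas describe how it propagates, how early disagreements heal, and how much a single site can emit. They are proved in Section~\ref{subsec:three}.

\begin{lemma}\label{lem:subadd}
If $t\ge1$ and $(e,t)$ is not a defect, then $\Delta(e,t)\le\sum_f\vartheta_f\Delta(f,t-1)$. The sum runs over the children of $e$, and $\vartheta_f$ equals $\vartheta$ for a damping step and $1$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:heal}
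If $t\ge3k/4$ and the depth-$k$ computation tree of $e$ contains no edge of $B$, then $\Delta(e,t)\le\xi$.
\end{lemma}

Suppose that a descending path joins $(e,k)$ to $(f,t)$, and that none of its sites is a defect except possibly the last. Let $F$ be the map that carries a message from $(f,t)$ to $(e,k)$ when all side inputs are taken from $\widetilde Y$. Put $\mathsf O(e;f,t)=\min\{1,\osc F\}$, which equals $1$ for the trivial path. If there is no such path, put $\mathsf O(e;f,t)=0$.

\begin{lemma}\label{lem:emit}
For every site $(f,t)$, the sum $\sum_e\mathsf O(e;f,t)^2$ is at most $n^{o(1)}$. If $k-t\ge\epsilon\log n$, it is at most $n^{o(1)}\tau^4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
For $\zeta\in\{0,\xi\}$, define the \emph{$\zeta$-stem} of $e$ as follows. Start at $(e,k)$. As long as the current site has positive time, is not a defect, and has exactly one child with $\Delta>\zeta$, move to that child. If $\zeta=\xi$, stop after at most $\ell$ steps. Every side input of the stem differs by at most $\zeta$ between $Z$ and $\widetilde Y$. So, if the stem ends at $(f,t)$,
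\begin{equation}\label{eq:stem}
\min\{1,\Delta(e,k)\}\le\mathsf O(e;f,t)+Dk\zeta\,.
\end{equation}
We divide the edges with $\Delta(e,k)>0$ into three classes, and bound their contributions to $\dist(Z_k,\widetilde Y_k)^2$.

\medskip\noindent{\bf Part 1: $\Delta(e,k)>2Dk\xi$.}
Let the $\xi$-stem end at $(f,t)$. If it has $\ell$ steps, Lemmas~\ref{lem:damping} and \ref{lem:subadd} give $\Delta(e,k)\le Q\vartheta^{\ell/2}+Dk\xi\le2Dk\xi$. The same bound holds if $(f,t)$ is not a defect and has no child with $\Delta>\xi$. Hence $(f,t)$ is a defect or has two children with $\Delta>\xi$. In the first case $f\in A'$. Otherwise $f\in\Fork_1(B)$ by Lemma~\ref{lem:heal}. So $f\in B^+$, and \eqref{eq:stem} gives $\min\{1,\Delta(e,k)\}\le2\,\mathsf O(e;f,t)$. By Lemma~\ref{lem:emit}, this class contributes at most $n^{o(1)}|B^+|$.

\medskip
For the other edges we use the $0$-stem. It ends at a site $(f,t)$ with $\Delta>0$. By Lemma~\ref{lem:subadd}, every site with $\Delta>0$ has a defect in its computation tree, and $(f,t)$ is a defect or has two children with $\Delta>0$. Thus $f\in A^+$.

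\medskip\noindent{\bf Part 2: $\Delta(e,k)\le2Dk\xi$ and $k-t<\epsilon\log n$.}
There are at most $kD^{\epsilon\log n}|A^+|\le kn^\beta|A^+|$ such edges. They contribute at most $n^{-\beta+o(1)}|A^+|$.

\medskip\noindent{\bf Part 3: $\Delta(e,k)\le2Dk\xi$ and $k-t\ge\epsilon\log n$.}
By \eqref{eq:stem} with $\zeta=0$ and Lemma~\ref{lem:emit}, these edges contribute at most $n^{o(1)}\tau^4|A^+|$.

\medskip
Since $n^{-\beta}\le\tau^4$, the bounds \eqref{eq:closures} and \eqref{eq:defects} now give
\[
\dist(Z_k,\widetilde Y_k)^2\le n^{o(1)}\big(|A'|+\tau^4|A|\big)\le n^{o(1)}\big(\tau^2N+n^{1/2}\big)\,.
\]
Together with $\dist(\widetilde Y_k,Y_k)\le\tau^2\sqrt N$, this yields $\dist(Z_k,Y_k)\le\frac12\sqrt N+n^{1/3}$. All the estimates are uniform in $x$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:subadd}--\ref{lem:emit}}\label{subsec:three}

\begin{proof}[Proof of Lemma~\ref{lem:subadd}]
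Both $Z$ and $\widetilde Y$ obey \eqref{eq:BP} at $(e,t)$, and $\min\{Q,\cdot\}$ is subadditive. So it suffices to treat one check. Let $\varepsilon_f$ be the absolute difference between $Z$ and $\widetilde Y$ at its input $f$, and $\varepsilon$ the absolute difference at its output. We must show that $\min\{Q,\varepsilon\}\le\sum_f\vartheta_f\min\{Q,\varepsilon_f\}$. If the step to $f$ is damping, then another input $f'$ has $|\widetilde Y_{t-1}(f')|\le K+1$.

Suppose first that all $\varepsilon_f\le Q$, and interpolate linearly between the two input vectors. The derivative in a damping input is then at most $\tanh(K+1+Q)\le\vartheta$ in absolute value, and the claim follows. Suppose next that some $\varepsilon_f>Q$. We may assume that the right-hand side is less than $Q$. Then the step to $f$ is damping, and every other input has difference at most $(1-\vartheta)Q/\vartheta\le Q/4$. Each of the two outputs is bounded in absolute value by its input at $f'$. Hence $\varepsilon\le2(K+1)+Q/4=Q/2\le\vartheta Q$.
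\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heal}]
Call an edge heavy if its depth-$k$ computation tree contains at least $m$ edges of $A$. Consider a site in the tree of $(e,t)$ whose time is at least $k/2$. Its edge is not in $B$, so it is not a defect and it has at most one heavy child. Follow heavy children from $(e,t)$ for $\ell$ steps, or until there is none, applying Lemma~\ref{lem:subadd} along the way.

If all $\ell$ steps are taken, the last site contributes at most $Q\vartheta^{\ell/2}$ by Lemma~\ref{lem:damping}. There remain at most $D\ell$ children that are not heavy, all at times at least $5k/8$. Expand each of them by Lemma~\ref{lem:subadd} until reaching a defect or time $0$. Sites at time $0$ that are not defects have $\Delta=0$. Each child leads to fewer than $m$ defects. These occur before time $k/2$, hence more than $\ell$ steps further down. Therefore $\Delta(e,t)\le Q\vartheta^{\ell/2}(1+D\ell m)\le\xi$.
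\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:emit}]
The case $t=k$ is trivial. Otherwise, suppose that $\mathsf O(e;f,t)>0$, and write the corresponding map $F$ as in Lemma~\ref{lem:transfer}. The parent of $(f,t)$ on the path is not a defect. By Lemma~\ref{lem:damping}(1), both $\widetilde Y_t(f)$ and the first side field of $F$ are $o(\log n)$, and hence so is $a$. Lemma~\ref{lem:transfer} gives
\[
\mathsf O(e;f,t)\le3\omega(F)\le n^{o(1)}\big|F'(\widetilde Y_t(f))\big|\,.
\]
Let $M'_j=\mathbf M(Y_j+\bar u_j)$. At all inputs along the path we have $\bar u=u$, and the path is unique because $e$ is good. So the last derivative is the $(e,f)$ entry of $M'_{[t,k]}$. The sum of the squares in a column is at most $\|M'_{[t,k]}\|^2$, and \eqref{eq:robust} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}\label{subsec:linear}

We use the trace method on the fixed graph $G$, as is done for random signs in \cite{MOP20}. Here the weights are dependent and are not centered. Paths traversed only once will be controlled by \eqref{eq:S2}.

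Fix an interval of length $j\in[\epsilon\log n,k]$, and let $\Pi$ be the corresponding product. Let $q$ be a large constant, chosen in Step~4. Implicit constants may depend on $q$. An entry of $\Pi$ is the product of the derivatives at the $j$ interior checks of a self-avoiding path with $2j+1$ edges. Thus
\begin{equation}\label{eq:trace}
\E\|\Pi\|^{2q}\le\E\operatorname{tr}(\Pi\Pi^{\top})^q=\sum_{\pi_1,\dots,\pi_{2q}}\E\,W(\pi_1,\dots,\pi_{2q})\,,
\end{equation}
where consecutive paths share an end edge, and $W$ is the product of the $2q$ entries. Fix one term, and let $H$ be the union of its paths. This is a connected graph with $O(\log n)$ nodes and at most $4q$ leaves.

\medskip\noindent{\bf Step 1: closure.}
As in \cite{LS26}, we enlarge $H$ until its surroundings are disjoint trees. Start from $H^+=H$, and grow a breadth-first forest from $H^+$ to distance $5R$. If an edge between explored nodes lies neither in $H^+$ nor in the forest, add it to $H^+$, together with the forest paths from its endpoints to $H^+$. Then start again. Each round adds at most $10R$ nodes, creates no leaf, and raises the excess by one. After $i$ rounds, Definition~\ref{def:typical}(1) gives
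\[
i-1\le\frac{2C_0\,(|V(H)|+10Ri)}{\log n}\le O(1)+0.4\,i\,.
\]
So the process stops after $O(1)$ rounds.

The \emph{local data} of a node of $H^+$ consist of all messages of $(Y_t)_{-R\le t\le k}$ that enter it along edges outside $H^+$. For a variable node we add its channel value and the initial values on its edges. By construction, the local data of distinct nodes are independent. At any given time, the messages that enter a node from outside $H^+$ are independent and have their limiting density evolution laws.

Call a node \emph{special} if its degree in $H^+$ is not two, or if it lies on the first or last edge of some $\pi_i$. There are $O(1)$ special nodes, and removing them leaves $O(1)$ paths. Remove also any check at the end of one of these paths, and then any path with no check. What remains are the \emph{stretches}
\[
P=(v_0,w_1,v_1,\dots,w_L,v_L),\qquad L=L_P\ge1\,,
\]
where the $v_i$ are variables and the $w_i$ are checks. We call the $O(1)$ removed nodes \emph{junctions}. Each $\pi_i$ either avoids a stretch or traverses all of it. Let $p(P)$ be the number of indices $i$ for which $\pi_i$ traverses $P$.

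\medskip\noindent{\bf Step 2: factorization.}
The message that leaves one end of $P$ at a given time is a function of a message that entered the other end. This function is determined by the local data of $P$. In general it is a transfer map with the law of $u\mapsto F_L(u+z_0)$, where $z_0$ is an independent copy of $z$. At early times the message originates from an initial value inside $P$, and the function is constant. In both cases we write it as $u\mapsto b+J\boxplus(u+a)$, taking $a=J=0$ for a constant.

The weight $W$ has one factor for each traversal of a stretch, namely the derivative of one of these maps at the entering message. It has one more factor for each traversal of a junction check, and this factor is a derivative of $\boxplus$. Only $O(1)$ messages appear as arguments. Each lies in the computation tree of a good edge, and so its own computation tree meets each junction and each end of a stretch at most once. It is therefore obtained from the junction data and $O(1)$ triples $(a,b,J)$ by $O(1)$ operations $+$ and $\boxplus$.

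The fraction in \eqref{eq:derivative} is at most one, and its logarithm has bounded derivatives of every positive order. The function $\tanh(J)/J$ and its derivatives are also bounded. Hence
\begin{equation}\label{eq:factor}
W=\Theta\cdot\prod_{P:\,p(P)=1}J_P\prod_{P:\,p(P)\ge2}\ \prod_{i=1}^{p(P)}\tanh J_{P,i}\,,
\end{equation}
where $J_P$ and $J_{P,i}$ belong to the traversing maps. The factor $\Theta$ is a function of the junction data and of the $O(1)$ triples. Both $\Theta$ and its derivatives in the triples, up to any fixed order, are $O(1)$.

\medskip\noindent{\bf Step 3: cancellation on a stretch with $p(P)=1$.}
Let $\Xi$ be the vector of those parameters $a,b,J$ in Step~2 that belong to $P$. We claim that for any deterministic function $\Theta$ whose derivatives of order $0,1,2$ are bounded by one,
\begin{equation}\label{eq:cancel}
\big|\E[J_P\,\Theta(\Xi)]\big|\le CL^2(\lambda/D)^L\,.
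\end{equation}
Orient $P$ so that the traversal runs from left to right, that is, from $v_0$ to $v_L$. Split $\Xi$ as $(\Xi^-,\Xi^+)$. The vector $\Xi^-$ consists of all the $J$'s, the $a$'s of left-to-right maps, and the $b$'s of right-to-left maps. By Lemma~\ref{lem:transfer}, each of these $a$'s and $b$'s is either identically zero or the result of passing some number leftwards through $P$, or through a part of $P$ that contains $v_0$, using the side fields of its own map.

For $1\le i<L$, define $\Xi_i^-$ by setting all the $J$'s to zero and, in each such passage through $w_i$, replacing the input of $w_i$ by zero. Put $\Xi_L^-=\Xi^-$. For $i<L$, the vector $\Xi_i^-$ depends only on the local data of $v_0,\dots,w_i$. Let $\omega_i^-$ be the largest value of $\omega$ for the composition through $w_1,\dots,w_i$, among the $O(1)$ sets of side fields that involve all these checks. Put $\omega_0^-=1$. Then $\omega_i^-$ is nonincreasing in $i$, and by Lemma~\ref{lem:transfer} and \eqref{eq:S1},
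\[
\min\{1,\|\Xi^--\Xi_i^-\|\}\le C\omega_i^-,\qquad\E(\omega_i^-)^2\le C(\lambda/D)^i\,.
\]
Define $\Xi^+_{i'}$ and $\omega^+_{i'}$ in the same way from the last $i'$ checks. Let $\Theta_{i,i'}=\Theta(\Xi_i^-,\Xi_{i'}^+)$, with $\Theta_{i,i'}=0$ if $ii'=0$. Then $\Theta(\Xi)=\sum_{i,i'=1}^L\Gamma_{i,i'}$, where
\[
\Gamma_{i,i'}=\Theta_{i,i'}-\Theta_{i-1,i'}-\Theta_{i,i'-1}+\Theta_{i-1,i'-1},\qquad|\Gamma_{i,i'}|\le C\omega_{i-1}^-\omega_{i'-1}^+\,.
\]

Suppose first that $i+i'<L$. Write the traversing map as $F^{(3)}\circ F^{(2)}\circ F^{(1)}$, cutting after $v_i$ and after $v_{L-i'}$, and let $J_1,J_3$ be the parameters of the outer maps. The middle map has the law of $F_{L-i-i'}$, and it is independent of $(F^{(1)},F^{(3)},\Gamma_{i,i'})$. We have
\[
2J_P=\int (F^{(3)})'\big(F^{(2)}(F^{(1)}(u))\big)\;(F^{(2)})'\big(F^{(1)}(u)\big)\;(F^{(1)})'(u)\dd u\,.
\]
By \eqref{eq:derivative}, $(F^{(3)})'$ is $J_3$ times an average of translates of $\sech^2$. Averaging over the middle map with \eqref{eq:S2} therefore gives
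\[
\big|\E[J_P\Gamma_{i,i'}]\big|\le C(\lambda/D)^{L-i-i'}\,\E\big[|J_1|\omega_{i-1}^-\big]\,\E\big[|J_3|\omega_{i'-1}^+\big]\le C(\lambda/D)^L\,.
\]
The last step uses Cauchy--Schwarz and \eqref{eq:S1}.

Suppose next that $i+i'\ge L$. Cut only after $v_i$, and let $\widetilde F$ be the map through the remaining $L-i$ steps. Then
\[
|J_P\Gamma_{i,i'}|\le C\,\big(|J_1|\,\omega_{i-1}^-\big)\big(\omega(\widetilde F)\,\omega^+_{\max\{L-i-1,0\}}\big)\,.
\]
The two brackets are independent, and the same two inequalities bound the expectation by $C(\lambda/D)^L$. Summing over $i,i'$ proves \eqref{eq:cancel}.

\medskip\noindent{\bf Step 4: summation.}
Apply \eqref{eq:cancel} in turn to the stretches with $p(P)=1$, conditioning each time on all other local data. Each application uses two derivatives of $\Theta$. It also bounds the derivatives of the result in the parameters of the remaining stretches, so the procedure can be continued. For a stretch with $p=p(P)\ge2$, H\"older's inequality bounds the expected absolute value of its factor in \eqref{eq:factor} by
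\[
\E\,\omega(F_L)^p\le C(\lambda_p/D)^L,\qquad\lambda_p:=\min\big\{\lambda,\ D\,\E|\tanh y|^p\big\}\,.
\]
Here we used \eqref{eq:S1} and $\omega(F_L)\le\prod_i|\tanh y_i|$. Put $\lambda_1=\lambda$, and note that $\lambda_p$ decreases to $0$. The traversed stretches have total length at least $|E(H)|/2-O(1)$. Hence
\begin{equation}\label{eq:weight}
|\E W|\le(\log n)^{O(1)}D^{-|E(H)|/2}\prod_{P:\,p(P)\ge1}\lambda_{p(P)}^{L_P}\,.
\end{equation}

We now choose $q$ so that the last product is at most $n^{-3}$. Let $C_3=3/\log(1/\lambda)$. Choose $p_0$ with $\lambda_{p_0}^{\epsilon/4}\le e^{-3}$, and take $q\ge p_0C_3/\epsilon$. If the traversed stretches have total length at least $C_3\log n$, there is nothing to prove. Otherwise, those with $p(P)<p_0$ contribute at most $p_0C_3\log n\le qj$ to the sum $\sum_Pp(P)L_P$, which is at least $2qj-O(1)$. Since $p(P)\le2q$, the stretches with $p(P)\ge p_0$ then have total length at least $j/2-O(1)\ge\frac\epsilon4\log n$, which suffices.

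It remains to count the terms of \eqref{eq:trace} with a given value of $|E(H)|$. Reveal the paths in order, each from the edge that it shares with the previous one. The new edges come in runs, and each run ends at the end of a path or at a node seen before. As $H$ has excess $O(1)$, there are $O(1)$ runs. Their positions can be chosen in $(\log n)^{O(1)}$ ways, and their edges in $O(nD^{|E(H)|/2})$ ways. When a path follows old edges, it has a choice only where it joins them and at the $O(1)$ nodes of degree at least three. So there are at most $n(\log n)^{O(1)}D^{|E(H)|/2}$ such terms.

Combining this with \eqref{eq:weight} gives $\E\|\Pi\|^{2q}\le n^{-2+o(1)}$. Thus $\|\Pi\|\le n^{-1/(2q)}$ except with probability $n^{-1+o(1)}$. A union bound over the $O(\log^2n)$ intervals proves Lemma~\ref{lem:linear} with $c(\epsilon)=1/(2q)$.\qed

\end{document}
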